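# Sharp existence ranges for periodic solutions of $\mathcal Lu=\lambda u+|u|^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be a Fourier multiplier on the circle with symbol $\sigma_n=n^{2s}\mathfrak m(n)$, where $\mathfrak m$ is positive and nondecreasing. For every Sobolev-subcritical $p>1$ we show that $\mathcal Lu=\lambda u+|u|^p$ has at least $k$ nonconstant even solutions when $\lambda>\sigma_k$ or $\lambda<-\sigma_k/(p-1)$. We then prove matching nonexistence theorems for $k=1$. The negative threshold is exact for all $p$ if $s\ge\frac12$. Both thresholds are exact for all $p$ if $s\ge1$, and for $p=2$ if $2s\ge\log_2\frac32$. None of these three conditions on $s$ can be weakened.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ we study

$$\mathcal Lu=\lambda u+|u|^p,\qquad \mathcal Le^{inx}=\sigma_{|n|}e^{inx},\tag{1}$$

where $p>1$ and $\lambda\in\mathbb R$. Throughout we assume that

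$$0=\sigma_0<\sigma_1<\sigma_2<\cdots,\qquad \sigma_n\ge c_0n^{2s}\quad\text{for some }c_0,s>0.\tag{H}$$

A *solution* is a real function $u\in L^\infty(\mathbb T)$ for which the two sides of (1) have the same Fourier coefficients. Put

$$\mathcal N=\{\lambda:\ (1)\text{ has a nonconstant solution}\},\qquad 
\Lambda_k=\Big(-\infty,-\frac{\sigma_k}{p-1}\Big)\cup(\sigma_k,\infty).$$

### Previous results

Sampedro [S] treats $\sigma_n=n^{2s}\mathfrak m(n)$, with $s\ge\frac12$ and $\mathfrak m$ positive, bounded and nondecreasing. His main theorem gives a nonconstant even solution for $\lambda\in(\sigma_1,\sigma_2)$ when $2\le p<4s+1$. If $p=2$, it also covers $\lambda\in(-\sigma_2,-\sigma_1)$. For $\mathcal L=(-\Delta)^s$ with $\frac12\le s<1$, he obtains all $\lambda\in\bigcup_k(\sigma_k,\sigma_{k+1})$ when $p\ge2$, and all $|\lambda|>1$ when $p=2$. He conjectures that his a priori bounds do not require $p<4s+1$.

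For $(-\Delta)^s$ with $0<s<1$ and subcritical $p$, Barrios, García-Melián and Quaas [BGQ] obtain positive nonconstant solutions when $-\lambda$ is large. The case $p=2$ describes travelling waves of the fractional KdV equation, which Natali, Le and Pelinovsky [NLP1] construct for $\frac13<2s\le2$. Le and Pelinovsky [LP] found that the bifurcation of small-amplitude waves changes direction at

$$2s=\alpha_0:=\log_2\tfrac32\approx0.585 .$$

The corresponding local threshold for $p=3$ is in [NLP2].

The sharp nonexistence results that I know concern the ODE case and the half-Laplacian. For the half-Laplacian, Amick and Toland [AT] classify the solutions when $p=2$. For $-\frac1{p-1}\le\lambda<0$, its positive solutions are constant by work of Guo, Hang and Wang [GHW]; see [GW, Theorem 2]. These proofs use harmonic extension, which is not available for a general multiplier. Beckner's inequality [Be] does pass to larger symbols by comparison, but it identifies only minimizers.

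### New results

**Theorem 1 (existence).** *Let $p>1$ and $p(1-2s)<1+2s$; the second condition is automatic if $s\ge\frac12$. If $\lambda\in\Lambda_k$, then (1) has $k$ nonconstant even solutions $u_1,\dots,u_k$, no two of which are translates of each other. The solution $u_j$ is $2\pi/j$-periodic. If $\lambda<0$ or $p=2$, this is its minimal period.*

For $0<\lambda\le\sigma_1$ define

$$S(\lambda)=\sum_{n\ge1}\frac{2\lambda}{\sigma_{2n}-\lambda}\in(0,\infty].$$

This is a nondecreasing function of $\lambda$.

**Theorem 2 (nonexistence).** *In each of the following cases every solution of (1) is constant. No symmetry, sign or smallness is assumed.*

* **(a)** *$p>1$, $\sigma_n\ge n\sigma_1$ for all $n$, and $-\frac{\sigma_1}{p-1}\le\lambda\le0$.*
* **(b)** *$p>1$, $0<\lambda\le\sigma_1$, and $S(\lambda)\le1$.*
* **(c)** *$p=2$, $\sigma_n\ge n^{\alpha_0}\sigma_1$ for all $n$, and $|\lambda|\le\sigma_1$.*

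**Theorem 3 (optimality).**

* **(a)** *If $\frac{\sigma_2}{\sigma_1}<\frac{2p+2}{p+2}$, then $\mathcal N$ meets $\big(-\frac{\sigma_1}{p-1},0\big)$.*
* **(b)** *If $S(\sigma_1)>1$, then $\mathcal N$ meets $(0,\sigma_1)$ for all sufficiently large $p$.*

Theorem 3(a) is the computation of [LP, NLP2], carried out for general $p$. Theorems 2(b) and 3(b) give an exact criterion: $\mathcal N\cap(0,\sigma_1]$ is empty for every $p>1$ if and only if $S(\sigma_1)\le1$.

**Corollary 4.** *Let $\sigma_n=n^{2s}\mathfrak m(n)$, with $\mathfrak m$ positive and nondecreasing on $n\geq1$.*

1. *If $s\ge\frac12$, then $\mathcal N\cap(-\infty,0]=\big(-\infty,-\frac{\sigma_1}{p-1}\big)$ for every $p>1$.*
2. *If $s\ge1$, then $\mathcal N=\Lambda_1$ for every $p>1$.*
3. *If $2s\ge\alpha_0$ and $p=2$, then $\mathcal N=\{|\lambda|>\sigma_1\}$.*

*For $\mathcal L=(-\Delta)^s$, each conclusion fails for every smaller $s>0$.*

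*Proof.* We have $\sigma_n\ge n^{2s}\sigma_1$. If $s\ge1$, this gives
$$S(\sigma_1)\le\sum_{n\ge1}\frac2{4n^2-1}=1.$$
Since $\alpha_0>\frac13$, Theorem 1 applies in all three cases, and Theorem 2 gives the reverse inclusions.

Now let $\sigma_n=n^{2s}$. If $s<\frac12$, then $\sigma_2<2$, so Theorem 3(a) applies for large $p$. If $s<1$, then $S(1)>1$, so Theorem 3(b) applies. If $2s<\alpha_0$, then $\sigma_2<\frac32$, so Theorem 3(a) applies with $p=2$. ∎

Thus the bounded intervals in the main theorem of [S] become half-lines, and the restriction on $p$ disappears. For $p=2$, the set $\mathcal N$ is determined for every operator considered in [S]. Item 3 also shows that the small-amplitude threshold $\alpha_0$ of [LP] governs waves of all amplitudes. Proposition 7 below gives the a priori bounds conjectured in [S].

One case in the class of [S] remains undecided: $\frac12\le s<1$, $p\ne2$, and $0<\lambda\le\sigma_1$ with $S(\lambda)>1$. Theorems 2(c) and 3(b) show that the answer there depends on $p$.

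**Notation.** Integrals, norms and convolutions use the probability measure $dx/2\pi$. We write
$$f(t)=\lambda t+|t|^p,\qquad F(t)=\frac{\lambda t^2}2+\frac{|t|^pt}{p+1}.$$

## 2. Regularity and a priori bounds

**Lemma 5.** *Every solution satisfies $u,\mathcal Lu\in H^1(\mathbb T)$ and $\|u\|_p^{p-1}\le|\lambda|$. In particular $u$ is continuous, and $u=0$ if $\lambda=0$.*

*Proof.* If $u\in H^r\cap L^\infty$ with $0\le r\le1$, then $f(u)\in H^r$, because $f$ is locally Lipschitz. By (H), $u\in H^{r+2s}$. Starting from $r=0$, finitely many steps give $u\in H^1$, and then $\mathcal Lu=f(u)\in H^1$. The zeroth Fourier coefficient of (1) gives
$$\int|u|^p=-\lambda\int u\le|\lambda|\,\|u\|_p.\qquad∎$$

Let $K=\sum_n(1+\sigma_{|n|})^{-1}e^{inx}$. We claim that

$$K\in L^{1/(1-\beta)}\qquad\text{for }0<\beta<\min(2s,1).\tag{2}$$

Choose $\beta'\in(\beta,\min(2s,1))$. The coefficients of $K$ decrease in $|n|$ and are $O(|n|^{-\beta'})$. Estimate the terms with $|n|\le\pi/|x|$ directly, and sum the remaining terms by parts. This bounds all symmetric partial sums by $C|x|^{\beta'-1}$ for $0<|x|\le\pi$, which proves (2).

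**Lemma 6.** *Let $q\ge p$ and $\frac{p-1}q<\min(2s,1)$. Suppose $w\in L^q$ and $w=K*g$, where $|g|\le A(1+|w|)^p$ and $A\ge1$. Then*
$$\|w\|_\infty\le C\big(A(1+\|w\|_q)\big)^N,$$
*with $C$ and $N$ depending only on $\mathcal L,p,q$.*

*Proof.* Fix $\beta$ with $\frac{p-1}q<\beta<\min(2s,1)$. For $r\ge q$, Young's inequality and (2) give
$$\|w\|_{\tilde r}\le CA(1+\|w\|_r)^p,\qquad \frac1{\tilde r}=\max\Big(0,\frac pr-\beta\Big).$$
Since $\frac pr-\beta\le\frac1r-\big(\beta-\frac{p-1}q\big)$, a fixed number of iterations reaches $L^\infty$. ∎

**Proposition 7.** *Suppose $p(1-2s)<1$, which holds for all $p>1$ if $s\ge\frac12$. Then there are $C$ and $N$, depending only on $\mathcal L$ and $p$, such that every solution satisfies*
$$\|u\|_\infty+\|u\|_{H^{2s}}\le C|\lambda|^{1/(p-1)}(1+|\lambda|)^N.$$

*Proof.* By Lemma 5 we may assume $\lambda\ne0$, and $w=|\lambda|^{-1/(p-1)}u$ satisfies $\|w\|_p\le1$. Also $w=K*g$ with $g=(1+\lambda)w+|\lambda||w|^p$. Apply Lemma 6 with $q=p$ and $A=1+2|\lambda|$, and then use $\|w\|_{H^{2s}}\le C\|g\|_2$. ∎

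## 3. Proof of Theorem 1

We use the mountain pass method of Ambrosetti and Rabinowitz, based at the smaller constant solution.

The function $f$ has exactly two zeros $a<b$:

* if $\lambda>0$, then $a=-\lambda^{1/(p-1)}$, $b=0$ and $f'(b)=\lambda$;
* if $\lambda<0$, then $a=0$, $b=|\lambda|^{1/(p-1)}$ and $f'(b)=(p-1)|\lambda|$.

In both cases $f'(a)<0$, and the hypothesis $\lambda\in\Lambda_k$ says that $f'(b)>\sigma_k$.

For $1\le j\le k$ put
$$Q_j(v)=\sum_n\sigma_{j|n|}|\hat v(n)|^2,\qquad J_j(v)=\frac12Q_j(v)-\int F(v).$$
Let $X_j$ be the Hilbert space of real even functions with $\|v\|_{X_j}^2=Q_j(v)+\|v\|_2^2<\infty$. It embeds in $H^s$, hence compactly in $L^{p+1}$. The functional $J_j$ is $C^2$ on $X_j$.

If $v$ is a critical point of $J_j$, then $u(x)=v(jx)$ satisfies (1) coefficientwise. It is bounded by Lemma 6 with $q=p+1$, so it is a solution.

**Step 1: the Palais–Smale condition.** Suppose $J_j(v_m)$ is bounded and $J_j'(v_m)\to0$. Testing with the constant $1$ gives
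$$\int|v_m|^p\le|\lambda|\,\|v_m\|_p+o(1).$$
Hence $(v_m)$ is bounded in $L^p$, and its Fourier coefficients are uniformly bounded. For all but finitely many $n$ we have $\sigma_{j|n|}-\lambda\ge\frac12(1+\sigma_{j|n|})$. Therefore
$$(p+1)J_j(v_m)-J_j'(v_m)v_m=\frac{p-1}2\big(Q_j(v_m)-\lambda\|v_m\|_2^2\big)\ge\frac{p-1}4\|v_m\|_{X_j}^2-C.$$
So $(v_m)$ is bounded in $X_j$. The gradient of $J_j$ is the identity minus a compact map, so a subsequence converges.

**Step 2: the minimax level.** Let $\Gamma_j$ be the set of continuous paths $\gamma:[0,1]\to X_j$ with $\gamma(0)=a$ and $J_j(\gamma(1))<-F(a)$. Put $c_j=\inf_{\gamma\in\Gamma_j}\max J_j\circ\gamma$. We claim that

$$-F(a)<c_j<-F(b).\tag{3}$$

The form $J_j''(a)[v,v]=Q_j(v)+|f'(a)|\|v\|_2^2$ is coercive, which gives the lower bound.

For the upper bound, choose $\theta>\sigma_j$ and $\delta>0$ such that $f'\ge\theta$ on $[b-2\delta,b+2\delta]$. Then $a<b-2\delta$. For $|t-b|\le\delta$ and $0\le\eta\le\delta$, Taylor's formula gives
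$$J_j(t+\eta\cos x)\le-F(t)-\tfrac14(\theta-\sigma_j)\eta^2.$$
On $[a,\infty)$, the function $-F$ attains its maximum only at $b$, and it tends to $-\infty$. So for large $t_1$ the path
$$t\longmapsto t+(\delta-|t-b|)_+\cos x,\qquad a\le t\le t_1,$$
is admissible after reparametrization, and $J_j<-F(b)$ at each of its points. This proves (3).

We now use the quantitative minimax principle [W, Theorem 2.8]. It says that if $\gamma_m\in\Gamma_j$ and $\max J_j\circ\gamma_m\to c_j$, then there is a Palais–Smale sequence $(v_m)$ at level $c_j$ with $\operatorname{dist}(v_m,\gamma_m([0,1]))\to0$.

By Step 1, $c_j$ is a critical value. The only constant critical points are $a$ and $b$, so by (3) every critical point at level $c_j$ is nonconstant. Choose one, say $v$, and put $u_j(x)=v(jx)$.

**Step 3: the levels are distinct.** We have $X_{j+1}\subset X_j$ and $J_j\le J_{j+1}$ on $X_{j+1}$. Hence $\Gamma_{j+1}\subset\Gamma_j$ and $c_j\le c_{j+1}$.

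Suppose $c_j=c_{j+1}$, and choose $\gamma_m\in\Gamma_{j+1}$ with $\max J_{j+1}\circ\gamma_m\to c_j$. Apply the minimax principle and Step 1 to $J_j$. Along a subsequence, there are points $z_m\in\gamma_m([0,1])$ that converge in $X_j$ to a critical point $v$ of $J_j$ at level $c_j$. Then
$$\frac12\sum_n\big(\sigma_{(j+1)|n|}-\sigma_{j|n|}\big)|\hat z_m(n)|^2=J_{j+1}(z_m)-J_j(z_m)\longrightarrow0.$$
This forces $v$ to be constant, a contradiction.

So the energies $J_1(u_j)=c_j$ are distinct. The energy is invariant under translations, so no two of the $u_j$ are translates.

**Step 4: the minimal period.** Let $\lambda<0$, so that $a=0$, and let $v$ be a critical point at level $c_j$. For $t\ge0$,
$$J_j(tv)=\big(Q_j(v)-\lambda\|v\|_2^2\big)\Big(\frac{t^2}2-\frac{t^{p+1}}{p+1}\Big).$$
This has maximum $c_j$ and tends to $-\infty$.

Suppose $v(x)=z(lx)$ for an integer $l\ge2$. Then $Q_j(z)<Q_j(v)$, so $J_j(tz)<J_j(tv)$ for $t>0$. A long initial segment of the ray $t\mapsto tz$ is then an admissible path with maximum below $c_j$, which is impossible. Hence $u_j$ has minimal period $2\pi/j$.

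If $p=2$, the map $u\mapsto u+\lambda$ takes solutions with parameter $\lambda$ to solutions with parameter $-\lambda$. This transfers the conclusion to $\lambda>0$. ∎

## 4. Proof of Theorem 2(a)

For real $v,w\in H^1(\mathbb T)$ put

$$\mathcal E(v,w)=\sum_n|n|\,\hat v(n)\overline{\hat w(n)}=\iint\frac{(v(x)-v(y))(w(x)-w(y))}{|e^{ix}-e^{iy}|^2}.\tag{4}$$

The second equality is Douglas's formula. It follows from Parseval's identity and $\int|e^{int}-1|^2/|e^{it}-1|^2=|n|$.

The next lemma combines outer factorization with the Cauchy–Schwarz inequality, as in the proofs of the Lebedev–Milin inequalities [D, Chapter 5]. The Hardy space estimate in its proof also appears in [GL, Ba].

**Lemma 8.** *If $\rho\in H^1(\mathbb T)$ is strictly positive, then*
$$\sum_{n\ne0}|\hat\rho(n)|^2\le\Big(\int\rho\Big)\,\mathcal E(\rho,\log\rho).$$

*Proof.* Put $\ell=\log\rho$, $\psi=\frac12\hat\ell(0)+\sum_{n\ge1}\hat\ell(n)e^{inx}$ and $h=e^\psi$. Since $H^1$ is a Banach algebra, $h\in H^1$ and $h=\sum_{n\ge0}h_ne^{inx}$. Also $|h|^2=\rho$, and
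$$\sum_{n\ge0}n|h_n|^2=\operatorname{Re}\int\bar h\,(-ih')=\int\rho\operatorname{Re}(-i\psi')=\frac12\mathcal E(\rho,\log\rho).$$
For $k\ge1$,
$$|\hat\rho(k)|^2=\Big|\sum_{j\ge0}h_{j+k}\bar h_j\Big|^2\le\Big(\int\rho\Big)\sum_{n\ge k}|h_n|^2.$$
Sum over $k\ge1$ and multiply by $2$. ∎

We turn to the theorem. The case $\lambda=0$ is in Lemma 5. Let $\mu=-\lambda\in\big(0,\frac{\sigma_1}{p-1}\big]$, and suppose that $w=\mu^{-1/(p-1)}u$ is nonconstant. It satisfies

$$\mathcal Lw=\mu(|w|^p-w).\tag{5}$$

Define
$$\Phi(t)=|t|^p-t+\frac{p-1}p,\qquad t_0=p^{-1/(p-1)},\qquad\Psi(t)=\Phi(\max(t,t_0)).$$
The convex function $\Phi$ has its minimum at $t_0$, and $\Phi(t_0)=\frac{p-1}p(1-t_0)>0$. Hence $\Psi\in C^1$ and $0<\Psi\le\Phi$. Both $\Psi$ and $\Psi-\Phi$ are nondecreasing. For $t\ge t_0$,
$$p\Psi(t)-\Psi'(t)=p(t-1)(t^{p-1}-1).$$
Thus $p\Psi-\Psi'>0$ on $\mathbb R\setminus\{1\}$, and

$$t\longmapsto pt-\log\Psi(t)\quad\text{is strictly increasing.}\tag{6}$$

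Put $\rho=\Psi(w)$ and $B=\mathcal E(\rho,w)$. Integrating (5) gives

$$\int\rho\le\int\Phi(w)=\frac{p-1}p.\tag{7}$$

Since $\Psi-\Phi$ is nondecreasing, (4) and (5) give

$$B\ge\mathcal E(\Phi(w),w)=\frac1\mu\sum_n|n|\sigma_{|n|}|\hat w(n)|^2\ge(p-1)\|w'\|_2^2>0.\tag{8}$$

In particular $\rho$ is nonconstant.

By (6) and the monotonicity of $\Psi$, the integrand of $\mathcal E(\rho,pw-\log\rho)$ in (4) is nonnegative. It is positive wherever $\rho(x)\ne\rho(y)$. Hence

$$\mathcal E(\rho,\log\rho)<pB.\tag{9}$$

Now apply in turn the Cauchy–Schwarz inequality, Lemma 8 with (7), then (9), and then (8):
$$B^2\le\|w'\|_2^2\sum_{n\ne0}|\hat\rho(n)|^2\le\frac{p-1}p\|w'\|_2^2\,\mathcal E(\rho,\log\rho)<(p-1)\|w'\|_2^2\,B\le B^2.$$
This is a contradiction. ∎

## 5. Proof of Theorem 2(b)

Let $u\not\equiv0$ be a solution and put $g=|u|^p$. Then
$$(\sigma_{|n|}-\lambda)\hat u(n)=\hat g(n).$$
The function $g$ is continuous, nonnegative and not identically zero. So $|\hat g(n)|<\hat g(0)$ for $n\ne0$.

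Split $u$ into its even and odd frequencies:
$$v(x)=\frac{u(x)+u(x+\pi)}2,\qquad z(x)=\frac{u(x)-u(x+\pi)}2.$$
The Fourier series of $v$ converges absolutely, and for every $x$
$$v(x)\le-\frac{\hat g(0)}\lambda+\sum_{n\ge1}\frac{2|\hat g(2n)|}{\sigma_{2n}-\lambda}<\frac{\hat g(0)}\lambda\big(S(\lambda)-1\big)\le0.$$

Test the equation with $z$ and symmetrize under $x\mapsto x+\pi$. Since $\lambda\le\sigma_1$,
$$0\le\sum_{n\text{ odd}}(\sigma_{|n|}-\lambda)|\hat u(n)|^2=\int gz=\frac12\int\big(|v+z|^p-|v-z|^p\big)z.$$
We have $|v+z|^2-|v-z|^2=4vz$ and $v<0$. So the last integrand is strictly negative wherever $z\ne0$. Hence $z\equiv0$, and $u=v$ is negative everywhere.

Finally, test the equation with $u-\int u$:
$$0\le\sum_{n\ne0}(\sigma_{|n|}-\lambda)|\hat u(n)|^2=\frac12\iint\big(|u(x)|^p-|u(y)|^p\big)\big(u(x)-u(y)\big).$$
Since $|t|^p$ is strictly decreasing on $(-\infty,0)$, the function $u$ is constant. ∎

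## 6. Proof of Theorem 2(c)

The proof rests on a trilinear inequality. Write $\omega_n=n^{\alpha_0}$.

**Lemma 9.** *Let $(w_n)_{n\ge1}$ be complex numbers with $\sum n^2|w_n|^2<\infty$. Put*
$$M=\sum_{n\ge1}|w_n|^2,\qquad E=\sum_{n\ge1}n|w_n|^2,\qquad G=\sum_{n\ge1}n\omega_n|w_n|^2,$$
$$T=\sum_{j,k\ge1}(j+k)\,w_jw_k\overline{w_{j+k}}.$$
*If $w_n\ne0$ for some $n\ge3$, then $|T|^2<2M(G^2-E^2)$.*

*Proof.* The function $\frac23x^{2\alpha_0-1}+\frac13x^{\alpha_0-1}$ is strictly convex in $\log x$. It equals $1$ at $x=1$, and also at $x=2$ because $2^{\alpha_0}=\frac32$. So it exceeds $1$ for $x>2$. Equivalently,

$$n-1\le(\omega_n-1)\big(1+\tfrac23\omega_n\big)\quad(n\ge1),\quad\text{with strict inequality for }n\ge3.\tag{10}$$

Put $d_j=j(1+\omega_j)$. If $j+k=n$, convexity of $x^{1+\alpha_0}$ gives
$$d_j+d_k\ge n+2(n/2)^{1+\alpha_0}=n\big(1+\tfrac23\omega_n\big).$$
By the Cauchy–Schwarz inequality,
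$$|T|^2\le\Big(\sum_{j,k\ge1}(d_j+d_k)|w_j|^2|w_k|^2\Big)\Big(\sum_{j,k\ge1}\frac{(j+k)^2}{d_j+d_k}|w_{j+k}|^2\Big).$$
The first factor equals $2M(G+E)$. There are $n-1$ pairs with $j+k=n$, so by (10) the second factor is at most
$$\sum_{n\ge2}\frac{n(n-1)}{1+\frac23\omega_n}|w_n|^2<\sum_{n\ge2}n(\omega_n-1)|w_n|^2=G-E.\qquad∎$$

We turn to the theorem. Dividing $\mathcal L$, $\lambda$ and $u$ by $\sigma_1$, we may assume $\sigma_n\ge\omega_n$ and $|\lambda|\le1$. Suppose $u$ is nonconstant. The function $w=\lambda+2u\in H^1$ satisfies
$$\mathcal Lw=\tfrac12(w^2-\lambda^2).$$
Write $w_n=\hat w(n)$ and use the notation of Lemma 9. The zeroth Fourier coefficient of the equation gives

$$w_0^2+2M=\lambda^2\le1.\tag{11}$$

For $n\ge1$, the $n$th coefficient gives

$$\sigma_nw_n=w_0w_n+\frac12\sum_{\substack{j+k=n\\ j,k\ge1}}w_jw_k+\sum_{k\ge1}w_{n+k}\overline{w_k}.\tag{12}$$

If $w$ were a trigonometric polynomial of degree $d\ge1$, then (12) with $n=2d$ would give $w_d=0$. So infinitely many $w_n$ are nonzero, and Lemma 9 applies.

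Multiply (12) by $n\overline{w_n}$ and sum over $n\ge1$. All sums converge absolutely, because $(w_n)\in\ell^1$ and $(nw_n)$ is bounded. The middle term on the right contributes $\frac12T$. The last term contributes $\frac12\overline T$, after symmetrizing in $n$ and $k$. Hence
$$G\le\sum_{n\ge1}n\sigma_n|w_n|^2=w_0E+\operatorname{Re}T.$$
The Cauchy–Schwarz inequality in $\mathbb R^2$, together with (11) and Lemma 9, now gives
$$G^2\le(w_0^2+2M)\Big(E^2+\frac{|T|^2}{2M}\Big)<G^2.$$
This is a contradiction. ∎

## 7. Proof of Theorem 3

In both parts we rewrite (1) as

$$\mathcal Lv=\kappa\big(v+g(v)\big),\tag{13}$$

where $g$ is $C^2$ near $0$ and $g(0)=g'(0)=0$. We look for nonconstant solutions with $\kappa$ slightly below $\sigma_1$.

On the space of continuous even functions, (13) reads
$$v-K*\big((1+\kappa)v+\kappa g(v)\big)=0.$$
Convolution with $K\in L^1$ is compact on this space. The linearization at $(\kappa,v)=(\sigma_1,0)$ has kernel $\mathbb R\cos x$ and range $Y=\{v:\hat v(1)=0\}$. The transversality condition holds because $K*\cos x\notin Y$.

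The Crandall–Rabinowitz theorem [CR] therefore gives solutions
$$v=\varepsilon\cos x+\phi,\qquad\phi\in Y,\qquad\|\phi\|_\infty=o(\varepsilon),\qquad\kappa\to\sigma_1\quad\text{as }\varepsilon\downarrow0.$$
For $\kappa$ near $\sigma_1$, the operator $R_\kappa=\kappa(\mathcal L-\kappa)^{-1}$ is bounded on $Y$ and norm-continuous in $\kappa$. Put $R=R_{\sigma_1}$, and let $P$ be the projection onto $Y$ along $\cos x$. Then

$$\phi=R_\kappa Pg(v),\qquad(\sigma_1-\kappa)\varepsilon=2\kappa\int g(v)\cos x.\tag{14}$$

So it suffices to show that $\int g(v)\cos x>0$ for small $\varepsilon>0$.

**(a)** Put $\lambda=-\kappa/(p-1)$ and $u=|\lambda|^{1/(p-1)}(1+v)$. For small $v$, equation (1) becomes (13) with
$$g(v)=\frac{(1+v)^p-1-pv}{p-1}=\frac p2v^2+\frac{p(p-2)}6v^3+O(v^4).$$
By (14),
$$\phi=\frac{p\varepsilon^2}4\Big(-1+\frac{\sigma_1}{\sigma_2-\sigma_1}\cos2x\Big)+o(\varepsilon^2).$$
Therefore
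$$\int g(v)\cos x=p\varepsilon\int\phi\cos^2x+\frac{p(p-2)}{16}\varepsilon^3+o(\varepsilon^3)=\frac{p\varepsilon^3}{16}\Big(\frac{p\sigma_1}{\sigma_2-\sigma_1}-p-2\Big)+o(\varepsilon^3).$$
The bracket is positive exactly when $\frac{\sigma_2}{\sigma_1}<\frac{2p+2}{p+2}$.

**(b)** Let $p\ge2$, and put $\lambda=\kappa$ and $u=\lambda^{1/(p-1)}v$. Then (1) becomes (13) with $g(v)=|v|^p$.

The function $\chi=|\cos x|^p$ is $\pi$-periodic, so it lies in $Y$. By (14), $\phi=\varepsilon^p(R\chi+o(1))$. Expanding $|\cos x+\phi/\varepsilon|^p$ to first order gives
$$\int g(v)\cos x=p\varepsilon^{2p-1}\Big(\int\chi R\chi+o(1)\Big),$$
where
$$\int\chi R\chi=\hat\chi(0)^2\bigg[-1+\sum_{n\ge1}\frac{2\sigma_1}{\sigma_{2n}-\sigma_1}\Big(\frac{\hat\chi(2n)}{\hat\chi(0)}\Big)^2\bigg].$$
As $p\to\infty$, the probability density $\chi/\hat\chi(0)$ concentrates on $\{0,\pi\}$. So $\hat\chi(2n)/\hat\chi(0)\to1$ for each $n$. By Fatou's lemma, the lower limit of the bracket is at least $S(\sigma_1)-1>0$. Hence the bracket is positive for all large $p$. ∎

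## References

[AT] C. J. Amick and J. F. Toland, Uniqueness and related analytic properties for the Benjamin–Ono equation – a nonlinear Neumann problem in the plane, *Acta Math.* 167 (1991), 107–126.

[Ba] R. Badreddine, On the global well-posedness of the Calogero–Sutherland derivative nonlinear Schrödinger equation, *Pure Appl. Anal.* 6 (2024).

[BGQ] B. Barrios, J. García-Melián and A. Quaas, Periodic solutions for the one-dimensional fractional Laplacian, *J. Differential Equations* 267 (2019), 5258–5289.

[Be] W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality, *Ann. of Math.* 138 (1993), 213–242.

[CR] M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, *J. Funct. Anal.* 8 (1971), 321–340.

[D] P. L. Duren, *Univalent Functions*, Springer, 1983.

[GL] P. Gérard and E. Lenzmann, The Calogero–Moser derivative nonlinear Schrödinger equation, *Comm. Pure Appl. Math.* 77 (2024).

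[GHW] Q. Guo, F. Hang and X. Wang, Liouville type theorems on manifolds with nonnegative curvature and strictly convex boundary, *Math. Res. Lett.* 28 (2021).

[GW] Q. Guo and X. Wang, Uniqueness results for positive harmonic functions on $\overline{\mathbb B^n}$ satisfying a nonlinear boundary condition, arXiv:1912.05568.

[LP] U. Le and D. E. Pelinovsky, Convergence of Petviashvili's method near periodic waves in the fractional Korteweg–de Vries equation, *SIAM J. Math. Anal.* 51 (2019).

[NLP1] F. Natali, U. Le and D. E. Pelinovsky, New variational characterization of periodic waves in the fractional Korteweg–de Vries equation, arXiv:1907.01412.

[NLP2] F. Natali, U. Le and D. E. Pelinovsky, Periodic waves in the fractional modified Korteweg–de Vries equation, arXiv:2006.14398.

[S] J. C. Sampedro, Periodic solutions to nonlocal pseudo-differential equations. A bifurcation theoretical perspective, arXiv:2409.04253.

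[W] M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
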